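\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\AA{{\mathbb A}}
\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\Sq{\operatorname{Sq}}
\def\BM{\mathrm{BM}}

\title{Short proofs that two coniveau filtrations differ}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Benoist and Ottem showed that coniveau and strong coniveau can differ, on the
integral cohomology of smooth projective varieties and on the rational
cohomology of smooth open varieties. We give short proofs of both theorems.
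The first is obtained by iterating the sum of the odd Steenrod squares, and
the second by applying the Hodge index theorem to the divisors of a cone.
\end{abstract}

\maketitle

\section{Introduction}

Fix a smooth complex variety $X$ of dimension $n$ and an abelian group $A$.
The group $N^cH^l(X,A)$ of classes of \emph{coniveau} $\geq c$ consists of
those classes in $H^l(X,A)$ that restrict to zero off some closed subset of
codimension $\geq c$. It contains the group $\widetilde N^cH^l(X,A)$ of classes
of \emph{strong coniveau} $\geq c$, which is generated by the images of the
Gysin maps of the proper morphisms $Y\to X$ with $Y$ smooth of dimension
$\leq n-c$.

By Deligne \cite[Corollaire 8.2.8]{HodgeIII}, these two groups are equal when
$A=\QQ$ and $X$ is proper. Benoist and Ottem \cite{BO} discovered that neither
hypothesis can be dropped. The purpose of this note is to give simpler proofs
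of their two main theorems. The first is \cite[Theorem 1.1]{BO}.

\begin{theorem}[Theorem \ref{integral}]
\label{thmA}
Let $c\geq 1$ and $l\geq 2c+1$. Then
$\widetilde N^cH^l(X,\ZZ)\neq N^cH^l(X,\ZZ)$ for some smooth projective complex
variety $X$ with torsion canonical bundle. When $c\geq 2$, the same holds for
some smooth projective rational variety $X$.
\end{theorem}

The earlier proofs are inspired by Atiyah and Hirzebruch \cite{AH}, and rest
on Steenrod operations that commute with Gysin maps. In \cite{BO}, such
operations are built by hand, and the commutation on integral classes is
deduced from the Adem relations and a relative Wu theorem. Scavia and Suzuki
\cite{SS} adapted this proof to \'etale cohomology. Yagita
\cite[Lemma 4.3]{Yagita} uses products of Milnor operations instead, together
with the computation of the complex cobordism of $K(\ZZ,k)$.

Our observation is that commutation is unnecessary. The naive operation
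$$T=\Sq^1+\Sq^3+\Sq^5+\cdots$$
does not commute with Gysin maps, but the Cartan formula shows that they
preserve the kernel of each iterate $T^k$. The rest comes from one identity
for a product of classes of degree one:
$$T^k(x_1\cdots x_k)=T^{k-1}\Sq^1(x_1\cdots x_k)\neq 0.$$
The equality implies that $T^k$ kills integral classes of degree $k$, and
hence their pushforwards. The nonvanishing, for $k+1$ variables, says that
$T^k$ does not kill the Bockstein of $x_1\cdots x_{k+1}$. The varieties to
which we apply this are those of \cite[\S 4.1]{BO}, except that the rational
ones no longer require an embedded resolution.

The second main theorem is \cite[Theorem 1.3]{BO}.

\begin{theorem}[Theorem \ref{rational}]
\label{thmB}
Let $c\geq 1$ and $l\geq 2c+1$. Then
$\widetilde N^cH^l(X,\QQ)\neq N^cH^l(X,\QQ)$ for some smooth quasi-projective
rational complex variety $X$ of dimension $l-c+1$.
\end{theorem}

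The proof in \cite{BO} uses perverse sheaves, the decomposition theorem
\cite{BBD} and the refined intersection forms of de Cataldo and Migliorini
\cite{dCM}. It is noted in \cite[Remark 6.3]{BO} that Mumford's theorem on
contractible curves \cite{Mumford} suffices if $l=2c+1$. We choose different
examples, involving classes of Hodge type $(n-1,1)$ on $n$-folds. For these
the Hodge index theorem has the same shape as on a surface, and it suffices
for all $l$. The argument is close in spirit to the extension theorem of van
Straten and Steenbrink for $(n-1)$-forms \cite{vSS}.

Section \ref{topo} sets up the obstruction given by $T$, and Section
\ref{examples} deduces Theorem~\ref{thmA}. Section \ref{ratcoeffs} is
independent of them and proves Theorem \ref{thmB}. No result of \cite{BO} is
used. We do not revisit the low-dimensional examples of
\cite[Theorem 1.2]{BO}.

\medskip

\noindent{\bf Conventions.} Varieties are complex and irreducible. Cohomology
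has coefficients in $\ZZ/2$ in Sections \ref{topo} and \ref{examples}, and in
$\QQ$ in Section \ref{ratcoeffs}, unless others are indicated. Classes need
not be homogeneous. A bar over an integral class denotes its reduction
modulo $2$.

\section{A topological obstruction}
\label{topo}

\subsection{Odd Steenrod squares}

Write $S=\sum_{i\geq 0}\Sq^i$ for the total square, which is a ring
homomorphism, and $T=\sum_{i\text{ odd}}\Sq^i$ for its odd part. Their
iterates are denoted by $S^r$ and $T^r$.

Call a class $v$ \emph{even} if $TS^r(v)=0$ for all $r\geq 0$. Squares are
even, since $S$ preserves them and $T$ kills them. So are the classes pulled
back from a space, or a pair, with no cohomology in odd degrees. If $v$ is
even, then $S(v)$ is even and the Cartan formula gives $T(uv)=T(u)S(v)$.
Therefore
\begin{equation}
\label{rule}
T^r(uv)=T^r(u)\,S^r(v)\qquad\text{for $v$ even and $r\geq 0$.}
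\end{equation}

\begin{lemma}
\label{identity}
Let $k\geq 1$. In $H^*((\RR\PP^\infty)^k)=\ZZ/2[x_1,\dots,x_k]$, one has
$$T^k(x_1\cdots x_k)=T^{k-1}\Sq^1(x_1\cdots x_k).$$
This polynomial is nonzero and has degree $\leq 2^k$ in each variable.
\end{lemma}

\begin{proof}
Set $x_I=\prod_{i\in I}x_i$. Since $S(x_i)=x_i+x_i^2$, the class $T(x_I)$ is
the sum of the $x_{I-J}\,x_J^2$ over the subsets $J\subset I$ of odd
cardinality. By (\ref{rule}), for $r\geq 1$,
$$T^r(x_I)=\sum_{J\subset I,\ |J|\text{ odd}}T^{r-1}(x_{I-J})\,S^{r-1}(x_J^2).$$
Induction on $r$ shows that $T^r(x_I)=0$ if $r>|I|$. So for $I=\{1,\dots,k\}$
and $r=k$, only the singletons $J$ contribute:
$$T^k(x_I)=\sum_{i\in I}T^{k-1}(x_{I-\{i\}})\,S^{k-1}(x_i^2)=T^{k-1}\Sq^1(x_I).$$
Here $S^{k-1}(x_i^2)$ is a polynomial in $x_i$ of degree $2^k$. By induction
on $k$, the factor $T^{k-1}(x_{I-\{i\}})$ is a nonzero polynomial in the other
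variables, of degree $\leq 2^{k-1}$ in each (it is $1$ if $k=1$). Hence the
sum has degree $\leq 2^k$ in each variable, and its coefficient of $x_k^{2^k}$
is $T^{k-1}(x_{I-\{k\}})\neq 0$.
\end{proof}

We recall the classical splitting principle for Steenrod squares, which goes
back to Serre \cite{Serre} (see \cite[\S 1.6]{Schwartz}): \emph{a homogeneous
element of the Steenrod algebra that kills
$x_1\cdots x_k\in H^k((\RR\PP^\infty)^k)$ kills every class of degree $k$ on
every space.}

\begin{lemma}
\label{vanishing}
Let $Y$ be a space and $\beta\in H^j(Y,\ZZ)$. If $k\geq\max(j,1)$, then
$T^k(\overline\beta)=0$.
\end{lemma}

\begin{proof}
If $j=0$, then $T(\overline\beta)=0$. If $j\geq 1$, Lemma \ref{identity} and
the splitting principle, applied to each homogeneous component of
$T^j-T^{j-1}\Sq^1$, give $T^j(\overline\beta)=T^{j-1}\Sq^1(\overline\beta)$.
This is zero because $\Sq^1$ kills reductions of integral classes.
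\end{proof}

\begin{remark}
The splitting principle is only a convenience. Here is a direct proof that
$T^j(\overline\beta)=0$ for $j\geq 1$, using the same parity argument as
\cite[Lemma~3.1]{BO}. If not, let $(a_1,\dots,a_j)$ be the lexicographically
least sequence of odd integers with
$\Sq^{a_j}\cdots\Sq^{a_1}(\overline\beta)\neq 0$. Then $a_1\geq 3$. If
$a_{i+1}<2a_i$, the Adem relation expresses $\Sq^{a_{i+1}}\Sq^{a_i}$ in terms
of the $\Sq^{a_{i+1}+a_i-b}\Sq^b$ with $b<a_i$. The coefficient
$\binom{a_i-b-1}{a_{i+1}-2b}$ is even unless $b$ is odd, so this contradicts
minimality. Thus $a_{i+1}>2a_i$ for all $i$. It follows that
$a_j>j+a_1+\dots+a_{j-1}$, so $\Sq^{a_j}$ acts by zero for degree reasons.
\end{remark}

\subsection{Gysin maps}

The Thom class argument below is the one used for Milnor operations in
\cite[\S 2]{Yagita} and \cite[Proposition 3.2]{Kameko}.

\begin{lemma}
\label{gysin}
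Let $f:Y\to X$ be a morphism of smooth proper varieties and let $k\geq 0$.
There is a class $w\in H^*(Y)$, with component $1$ in degree $0$, such that
$T^k(f_*u)=f_*(w\,T^k(u))$ for all $u\in H^*(Y)$.
\end{lemma}

\begin{proof}
Lift $f$ to a $\mathcal C^\infty$ embedding $Y\hookrightarrow X\times\CC^N$.
Its normal bundle $\nu$ is stably equivalent to the virtual complex bundle
$f^*T_X-T_Y$, so it has a complex structure after we increase $N$. Its Thom
class $U$ is then pulled back from the Thom space of a universal complex
bundle, and hence is even. Write $S^k(U)=wU$ by the Thom isomorphism.

The class $f_*u$ is obtained from $uU$ by pulling back along the
Pontryagin--Thom collapse and desuspending. Both steps commute with $T$, and
(\ref{rule}) gives $T^k(uU)=w\,T^k(u)\,U$.
\end{proof}

\begin{proposition}
\label{obstruction}
Let $X$ be a smooth projective variety, and suppose that $k:=l-2c\geq 1$. Then
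$T^k(\overline\alpha)=0$ for all $\alpha\in\widetilde N^cH^l(X,\ZZ)$.
\end{proposition}

\begin{proof}
The class $\alpha$ is a sum of pushforwards of integral classes of degree
$\leq k$ on smooth proper varieties. Apply Lemmas \ref{vanishing} and
\ref{gysin}.
\end{proof}

\section{Integral coefficients}
\label{examples}

\subsection{Godeaux--Serre varieties}

The next two lemmas use the variety and the class of
\cite[Lemma 4.2 and Remark 4.4]{BO}.

\begin{lemma}
\label{godeaux}
For every $m\geq 1$, there are a smooth projective variety $W$ with torsion
canonical bundle and a class $x\in H^1(W)$ with $x^m\neq 0$.
\end{lemma}

\begin{proof}
Let $G=\ZZ/2$ act on $P=\PP(\CC^{m+1}\oplus\CC^{m+1})$ by
$(u,v)\mapsto(u,-v)$. The quadrics $q(u)+q'(v)$ are invariant and have no base
point. The intersection $Z$ of $m+1$ general ones is smooth of dimension $m$,
has trivial canonical bundle, and misses the fixed locus
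$\PP^m\sqcup\PP^m$. So $W=Z/G$ is smooth and projective with torsion canonical
bundle. Let $x$ be the class of the double cover $Z\to W$.

Consider the maps of equivariant cohomology groups
$$H^m(BG)\to H^m_G(P)\to H^m_G(Z)=H^m(W),$$
which send the generator to $x^m$. The first is injective because $G$ has a
fixed point on $P$. By the weak Lefschetz theorem, $H^i(P,Z)=0$ for $i\leq m$.
Hence $H^m_G(P,Z)=0$, and the second map is injective too.
\end{proof}

\begin{lemma}
\label{divisorial}
For every $k\geq 1$, there are a smooth projective variety $V$ with torsion
canonical bundle and a class $\sigma\in N^1H^{k+2}(V,\ZZ)$ with
$T^k(\overline\sigma)\neq 0$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{godeaux} with $m=2^{k+1}$. Let $V=W^{k+1}$, let
$x_1,\dots,x_{k+1}$ be the pullbacks of $x$ by the projections, and let
$\sigma$ be the integral Bockstein of $x_1\cdots x_{k+1}$. By the K\"unneth
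formula, the monomials in the $x_i$ with all exponents $\leq m$ are linearly
independent. So Lemma \ref{identity} gives
$$T^k(\overline\sigma)=T^k\Sq^1(x_1\cdots x_{k+1})\neq 0.$$

Over a dense Zariski open subset $V^\circ\subset V$, the double cover defined
by $x_i$ is obtained by taking the square root of a function
$V^\circ\to\CC^*$. Thus $x_i|_{V^\circ}$ is the reduction of a class pulled
back from $H^1(\CC^*,\ZZ)$. The product $x_1\cdots x_{k+1}$ then also lifts to
an integral class on $V^\circ$, so $\sigma|_{V^\circ}=0$.
\end{proof}

\subsection{Arbitrary coniveau}

We can now prove Theorem \ref{thmA}.

\begin{theorem}
\label{integral}
Let $c\geq 1$ and $l\geq 2c+1$. There is a smooth projective variety $X$ with
$\widetilde N^cH^l(X,\ZZ)\neq N^cH^l(X,\ZZ)$, and one can require either that
\begin{enumerate}[(i)]
\item $X$ has torsion canonical bundle, or that
\item $X$ is rational, provided $c\geq 2$.
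\end{enumerate}
\end{theorem}

\begin{proof}
Take $V$ and $\sigma$ from Lemma \ref{divisorial} with $k=l-2c$. We define
$X$, a smooth subvariety $i:E\hookrightarrow X$ of codimension $c-1$, and a
smooth morphism $\pi:E\to V$.

For (i), let $X$ be the product of $V$ with an abelian variety of dimension
$c-1$, let $E=V\times\{0\}$, and let $\pi$ be the identity. For (ii), embed
$V$ in $\PP^N$ with codimension $\geq 2$, and let
$X=\mathrm{Bl}_V(\PP^N)\times\PP^{c-2}$. Let $E$ be the product of the
exceptional divisor with a point, and let $\pi$ be its projection to $V$. In
both cases $i_*\pi^*:H^*(V)\to H^*(X)$ is injective, by the K\"unneth and
blow-up formulas.

Set $\alpha=i_*\pi^*\sigma\in H^l(X,\ZZ)$. Since $\sigma$ vanishes off a
divisor $D\subset V$, the class $\alpha$ vanishes off $\pi^{-1}(D)$, which has
codimension $c$ in $X$. So $\alpha\in N^cH^l(X,\ZZ)$. On the other hand, Lemma
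\ref{gysin} gives
$$T^k(\overline\alpha)=i_*\bigl(w\,\pi^*T^k(\overline\sigma)\bigr).$$
If $s$ is the nonzero component of $T^k(\overline\sigma)$ of lowest degree,
then the component of lowest degree on the right is $i_*\pi^*s\neq 0$. By
Proposition \ref{obstruction}, $\alpha\notin\widetilde N^cH^l(X,\ZZ)$.
\end{proof}

\section{Rational coefficients}
\label{ratcoeffs}

Throughout this section, we fix $n\geq 2$.

\subsection{The Hodge index theorem}

For $n=2$, the following lemma is the usual statement on surfaces.

\begin{lemma}
\label{index}
Let $Y$ be a smooth projective $n$-fold, and let $M$ be the pullback of the
hyperplane class by a morphism $Y\to\PP^N$ that is generically finite onto its
image. If $\eta\in H^{n-1,1}(Y)$ satisfies $M\eta=0$ and
$\eta\,\overline\eta=0$, where $\overline\eta$ is the complex conjugate, then
$\eta=0$.
\end{lemma}

\begin{proof}
Consider the Hermitian form $h(u,v)=(\sqrt{-1})^{(n-2)^2}\int_Yu\,\overline v$
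on $H^{n-1,1}(Y)$. Let $H$ be an ample class. The Hodge--Riemann relations
\cite[\S 6.3.2]{Voisin} say that $h$ is positive definite on
$H\cdot H^{n-2,0}(Y)$ and negative definite on its orthogonal complement, the
primitive part. Thus $h$ is nondegenerate with $h^{n-2,0}(Y)$ positive squares.

The class $M$ is represented by a semipositive form which is K\"ahler on a
dense open subset. Hence $h(M\theta,M\theta)>0$ for every nonzero holomorphic
$(n-2)$-form $\theta$. So $M\cdot H^{n-2,0}(Y)$ is a maximal positive definite
subspace, and $h$ is negative definite on its orthogonal complement. The class
$\eta$ lies in this complement and $h(\eta,\eta)=0$.
\end{proof}

\subsection{A punctured cone}

Let $F$ be a smooth hypersurface of degree $n$ in a hyperplane of $\PP^n$, so
that $h^{n-2,0}(F)>0$. The blow-up $B$ of $\PP^n$ along $F$ contains $\AA^n$ as
an open subset. By the blow-up formula \cite[\S 7.3.3]{Voisin},
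$$h^{n-1,1}(B)-h^{n,2}(B)=h^{n-2,0}(F)>0.$$
Fix a projective embedding of $B$, with hyperplane class $\lambda$. By this
inequality, there is a nonzero $\rho\in H^{n-1,1}(B)$ with $\lambda\rho=0$.

Let $P$ be the blow-up at the vertex of the projective cone over $B$. It is a
$\PP^1$-bundle $\pi:P\to B$ with two disjoint sections, the exceptional
divisor $B_0$ and the hyperplane section at infinity $B_\infty$. They satisfy
$[B_\infty]-[B_0]=\pi^*\lambda$. We set
$$X=P-(B_0\cup B_\infty).$$
This variety is smooth and quasi-projective of dimension $n+1$. It contains
$\AA^n\times\CC^*$ as an open subset, so it is rational and
$N^1H^{n+1}(X)=H^{n+1}(X)$.

Let us call $f:Y\to P$ a \emph{resolved divisor} if it is a projective
resolution of singularities of a prime divisor of $P$ that meets $X$. We write
$Y^\circ=f^{-1}(X)$.

\begin{lemma}
\label{divisors}
The space $\widetilde N^1H^{n+1}(X)$ is spanned by the images of the Gysin maps
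$H^{n-1}(Y^\circ)\to H^{n+1}(X)$ of the resolved divisors.
\end{lemma}

\begin{proof}
Let $g:Z\to X$ be proper, with $Z$ smooth of dimension $\leq n$. Choose a
resolved divisor $f:Y\to P$ whose image contains $g(Z)$. By resolving a
multisection of $Z\times_PY\to Z$, we get a smooth variety $Z'$, a proper
morphism $p:Z'\to Z$ of finite degree $d\geq 1$, and a proper morphism
$g':Z'\to Y^\circ$ with $fg'=gp$. Then $d\,g_*\beta=f_*g'_*p^*\beta$ for all
$\beta\in H^*(Z)$.
\end{proof}

\begin{proposition}
\label{cone}
One has $\widetilde N^1H^{n+1}(X)\neq H^{n+1}(X)$.
\end{proposition}

\begin{proof}
Let $f:Y\to P$ be a resolved divisor or the identity, and let $Y_0$,
$Y_\infty$ and $Y^\circ$ be the preimages of $B_0$, $B_\infty$ and $X$. There
is an exact sequence in Borel--Moore homology
$$H^{\BM}_{n+1}(Y^\circ)\to H_n(Y_0)\oplus H_n(Y_\infty)\to H_n(Y).$$
Let $\partial_Y$ be the composite $H^{\BM}_{n+1}(Y^\circ)\to H_n(Y_0)\to H_n(Y)$.
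It commutes with pushforward by $f$. By exactness, its image $I(Y)$ consists
of the classes that come both from $Y_0$ and from $Y_\infty$. In particular,
$I(Y)$ is a sub-Hodge structure, by the functoriality of mixed Hodge
structures \cite{HodgeIII}. From now on we use Poincar\'e duality to pass to
cohomology.

Suppose that $Y$ is a resolved divisor, and let
$\eta\in I(Y)_\CC\subset H^n(Y,\CC)$ have type $(n-1,1)$. The class $\eta$ is
supported on $Y_0$, while $\overline\eta$ and $M:=f^*[B_\infty]$ are supported
on the disjoint set $Y_\infty$. Hence $\eta\,\overline\eta=0$ and $M\eta=0$.
Moreover, $M$ is the pullback of the hyperplane class by the map from $Y$ to
the cone, which is birational onto its image. Lemma \ref{index} gives
$\eta=0$. It follows that the classes in $f_*I(Y)\subset H^{n+2}(P)$ have no
component of type $(n,2)$. By Lemma \ref{divisors}, neither do the classes in
$\partial_P(\widetilde N^1H^{n+1}(X))$.

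However, as $\lambda\rho=0$, we have $[B_0]\,\pi^*\rho=[B_\infty]\,\pi^*\rho$.
This class therefore lies in $I(P)_\CC=\partial_P(H^{n+1}(X))_\CC$. It has type
$(n,2)$, and it is nonzero because $\pi_*$ sends it to $\rho$.
\end{proof}

Theorem \ref{thmB} follows by taking a product, as in \cite[\S 6.3]{BO}.

\begin{theorem}
\label{rational}
Let $c\geq 1$ and $l\geq 2c+1$. There is a smooth quasi-projective rational
variety $X'$ of dimension $l-c+1$ with
$\widetilde N^cH^l(X',\QQ)\neq N^cH^l(X',\QQ)$.
\end{theorem}

\begin{proof}
Take $n=l-2c+1$ and $X'=X\times\PP^{c-1}$. By Proposition \ref{cone}, there is
a class $\gamma\in N^1H^{n+1}(X)$ outside $\widetilde N^1H^{n+1}(X)$. Its
pushforward $\alpha\in H^l(X')$ by the inclusion of a slice
$X\times\{\mathrm{pt}\}$ has coniveau $\geq c$. If $\alpha$ had strong coniveau
$\geq c$, it would be a sum of proper pushforwards from smooth varieties of
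dimension $\leq n$. The same would then hold for its pushforward to $X$, which
is $\gamma$. This is a contradiction.
\end{proof}

\begin{thebibliography}{BBD82}

\bibitem[AH62]{AH}
M.~F. Atiyah and F.~Hirzebruch, \emph{Analytic cycles on complex manifolds},
Topology \textbf{1} (1962), 25--45.

\bibitem[BBD82]{BBD}
A.~Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux pervers},
Ast\'erisque \textbf{100} (1982).

\bibitem[BO21]{BO}
O.~Benoist and J.~C. Ottem, \emph{Two coniveau filtrations}, Duke Math. J.
\textbf{170} (2021), 2719--2753. Numbering as in arXiv:2003.02199.

\bibitem[dCM05]{dCM}
M.~A. de Cataldo and L.~Migliorini, \emph{The Hodge theory of algebraic maps},
Ann. Sci. \'Ecole Norm. Sup. \textbf{38} (2005), 693--750.

\bibitem[Del74]{HodgeIII}
P.~Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES \textbf{44}
(1974), 5--77.

\bibitem[Kam25]{Kameko}
M.~Kameko, \emph{Coniveau filtrations with $\ZZ/2$ coefficients},
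arXiv:2504.19388.

\bibitem[Mum61]{Mumford}
D.~Mumford, \emph{The topology of normal singularities of an algebraic surface
and a criterion for simplicity}, Publ. Math. IH\'ES \textbf{9} (1961), 5--22.

\bibitem[SS23]{SS}
F.~Scavia and F.~Suzuki, \emph{Two coniveau filtrations and algebraic
equivalence over finite fields}, arXiv:2304.08560.

\bibitem[Sch94]{Schwartz}
L.~Schwartz, \emph{Unstable modules over the Steenrod algebra and Sullivan's
fixed point set conjecture}, University of Chicago Press, 1994.

\bibitem[Ser53]{Serre}
J.-P. Serre, \emph{Cohomologie modulo $2$ des complexes d'Eilenberg--MacLane},
Comment. Math. Helv. \textbf{27} (1953), 198--232.

\bibitem[vSS85]{vSS}
D.~van Straten and J.~Steenbrink, \emph{Extendability of holomorphic
differential forms near isolated hypersurface singularities}, Abh. Math. Sem.
Univ. Hamburg \textbf{55} (1985), 97--110.

\bibitem[Voi02]{Voisin}
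C.~Voisin, \emph{Hodge theory and complex algebraic geometry I}, Cambridge
University Press, 2002.

\bibitem[Yag23]{Yagita}
N.~Yagita, \emph{Coniveau filtrations and Milnor operation $Q_n$}, Math. Proc.
Cambridge Philos. Soc. \textbf{175} (2023), 521--538. Numbering as in
arXiv:2106.07061.

\end{thebibliography}

\end{document}
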